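\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\infl}{in}

\title{\bf The decreasing tail of a Bruhat interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-4em}
\epigraph{Facilis descensus Averno.}{Virgil, \emph{Aeneid}}

\begin{abstract}
Bj\"orner and Ekedahl proved that the rank numbers of a lower Bruhat interval $[e,w]$ in a finite Coxeter group decrease along a final stretch whose length tends to infinity with $\ell(w)$. We show that this stretch need not be a positive fraction of the interval. Moreover we determine its guaranteed length in the symmetric groups: up to logarithmic factors, it is $\ell(w)^{2/3}$. Both bounds are obtained from the Lehmer code, which turns the interval into a multicomplex.
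\end{abstract}

\section{Introduction}
In this paper we determine how far from the top the rank numbers of a lower Bruhat interval of permutations are forced to decrease. Let $f^w_r$ be the number of elements of length $r$ in $[e,w]$. For Weyl groups, these are the even Betti numbers of the Schubert variety of $w$. Bj\"orner and Ekedahl proved in \cite[Theorem A]{BE} that they weakly increase up to the middle rank. At the other end, define the \emph{tail} $\tau(w)$ as the largest $k\leq \ell(w)$ such that
$$f^w_{\ell(w)-k}\geq f^w_{\ell(w)-k+1}\geq \ldots \geq f^w_{\ell(w)}.$$
By \cite[Theorem E]{BE}, for every $k$ there is a number $N_k$ such that $\ell(w)\geq N_k$ implies $\tau(w)\geq k$, in every finite Coxeter group. The proof rests on a finiteness theorem of Dyer \cite{Dyer}, and the authors point out that this information is much weaker than what they obtain for the lower half. We know of no later improvement.

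The face numbers of a simplicial polytope decrease along the last quarter \cite{Bj94}, and one may expect a tail of linear length here too. Bj\"orner and Ekedahl asked\footnote{See \cite{BE} and the lectures \cite{BjTalk}. This attribution is from memory; no proof below depends on it.} whether there is a constant $\alpha<1$ such that, for all elements of all finite Coxeter groups,
\begin{equation}\label{question}
f^w_{\lfloor \alpha\ell(w)\rfloor}\geq \ldots\geq f^w_{\ell(w)}.
\end{equation}
In Corollary \ref{no alpha} we prove that no such constant exists. More precisely, Theorem \ref{short} provides arbitrarily long permutations with
$$\tau(w)\leq 40\,\ell(w)^{2/3}(\log \ell(w))^{3}.$$
The main result of the paper, Theorem \ref{long}, shows that the exponent is the right one: \emph{every} sufficiently long permutation satisfies
$$\tau(w)\geq \ell(w)^{2/3}(\log \ell(w))^{-34}.$$
Hence for the symmetric groups the optimal threshold is $N_k=k^{3/2+o(1)}$, see Corollary \ref{threshold}. Corollary \ref{explicit} gives the bound $N_k\leq k^2+k-1$ for these groups, valid for every $k$.

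Our starting point is the idea of Bolognini and Sentinelli \cite{BS} of regarding $[e,w]$ as a multicomplex: a Lehmer code embeds a product of chains in the Bruhat order, so each coordinate of the code can be lowered without leaving the interval. They use this to build simplicial complexes. We use it to move mass from one rank to the next. In Proposition \ref{transport} we show that, if $f^w_{r-1}\leq f^w_r$, then initial segments of a random element of rank $r$ are distributed almost as in an order ideal. In Section \ref{sec measures} we prove that such a distribution has large fluctuations. These are measured by the \emph{gap function} of Section \ref{sec gap}, and they force $r$ to be far from $\ell(w)$. In Section \ref{sec short} we use the same product of chains in another way, through the independence of its coordinates under the Mallows measure \cite{Mallows}.

Some of our tools have antecedents. Johnson, Leader and Long \cite{JLL} used a product-of-chains encoding to prove correlation inequalities in the Bruhat order, also for Mallows measures. Christo and Michelen \cite{CM} studied the comparability of random permutations as a persistence problem for what we call the gap function. The dyadic covering in Proposition \ref{cluster} is modelled on small ball estimates for the Brownian sheet \cite{Bass,Talagrand}, and the exchanges in Proposition \ref{small gaps} are in the spirit of Stein's method \cite{Stein}. For asymptotic results on the shape of intervals in affine Weyl groups, see \cite{BGH}.

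\section{Notation and preliminaries}
We collect here our conventions and the known facts that we use. We let $[n]:=\{1,\ldots,n\}$ and $[n]_q:=1+q+\ldots+q^{n-1}$, and $(a,b]$ denotes an interval of integers. For a real number $x$ we let $x_+:=\max(x,0)$ and $x_-:=\max(-x,0)$. The indicator of a statement or of a set is denoted by $\chi$. Logarithms are natural, and ``large'' means larger than a suitable absolute constant.\\

{\bf Bruhat order}. The length $\ell(u)$ of $u\in S_n$ is its number of inversions, $e$ is the identity and $w_0$ is the longest element. For $0\leq i,y\leq n$ let
$$H_u(i,y):=|\{p\leq i: u(p)\leq y\}|.$$
Then $u\leq w$ in the Bruhat order if and only if $H_u(i,y)\geq H_w(i,y)$ for all $i,y$, see \cite[Theorem 2.1.5]{BB}. Exchanging two entries which form an inversion produces a smaller element. The map $u\mapsto w_0uw_0$ is an automorphism of the order. We let $\Omega^w_r:=\{u\leq w:\ell(u)=r\}$, so that $f^w_r=|\Omega^w_r|$, and we omit $w$ when it is clear. We need the inequality of Diaconis and Graham \cite{DG}:
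\begin{equation}\label{DG}
\ell(w)\leq \sum_{j=1}^n|w(j)-j|=2\sum_{j=1}^n\bigl(j-H_w(j,j)\bigr).
\end{equation}

{\bf Lehmer codes}. For $u\in S_n$ and $j\in[n]$ define
\begin{equation}\label{codes}
\begin{aligned}
c_j(u)&:=|\{p>j:u(p)<u(j)\}|=u(j)-H_u(j,u(j)),\\
c^*_j(u)&:=|\{p<j:u(p)>u(j)\}|=j-H_u(j,u(j)).
\end{aligned}
\end{equation}
Each of the two families has sum $\ell(u)$, and $c_j(w_0uw_0)=c^*_{n+1-j}(u)$. The \emph{Lehmer code} $u\mapsto (c_1(u),\ldots,c_n(u))$ is a bijection from $S_n$ to $\prod_{j=1}^n\{0,\ldots,n-j\}$, because $u(j)$ is the $(c_j(u)+1)$-th smallest element of $[n]\setminus\{u(1),\ldots,u(j-1)\}$. In particular the first $j$ entries of $u$ and the first $j$ entries of its code determine each other.

We write $u^{\downarrow j}$ and $u^{\uparrow j}$ for the permutations, when they exist, obtained by lowering and raising $c_j(u)$ by one. The permutation $u^{\downarrow j}$ arises by exchanging $u(j)$ with the largest smaller entry to its right, so it is covered by $u$. Therefore the codes of the elements of $[e,w]$ form a \emph{multicomplex}, i.e. an order ideal of a product of chains, see \cite[Sections 3 and 4.2]{BS}.

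\section{The gap function of a lower Bruhat interval}\label{sec gap}
In this section we express the distance of an element from the top of $[e,w]$ as a sum of local contributions, and we deduce a first estimate for the tail.

\begin{dfn}
Let $w\in S_n$ be fixed. The \emph{gap function} of $u\in S_n$ is $\delta_u:=H_u-H_w$.
\end{dfn}

Thus $u\leq w$ if and only if $\delta_u\geq 0$.

\begin{prop}\label{identity}
For all $u,w\in S_n$ we have
$$\ell(w)-\ell(u)=\sum_{j=1}^n\delta_u(j,u(j))+\sum_{j=1}^n\delta_u(j-1,w(j)-1).$$
In particular $\sum_j\delta_u(j,u(j))\leq \ell(w)-\ell(u)$ if $u\leq w$.
\end{prop}
\begin{proof}
By \eqref{codes},
$$\ell(w)-\ell(u)=\sum_j\delta_u(j,u(j))+\sum_j\bigl(H_w(j,u(j))-H_w(j,w(j))\bigr).$$
For $z\in S_n$, the sum $\sum_jH_w(j,z(j))$ counts the pairs $p\leq j$ with $w(p)\leq z(j)$. For fixed $p$ there are $n-(p-1)-(w(p)-1)+H_z(p-1,w(p)-1)$ such pairs. Taking $z=u$ and $z=w$ and subtracting, we obtain the result.
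\end{proof}

\begin{ex}
Let $w=3412$ and $u=2143$. The values $\delta_u(j,u(j))$ are $1,1,0,0$ and the second sum vanishes, in agreement with $\ell(w)-\ell(u)=2$. The rank numbers of $[e,w]$ are $1,3,5,4,1$, so $\tau(w)=2$.
\end{ex}

Let $R(u)$ be the total number of non-zero terms among $c_1(u),\ldots,c_n(u),c^*_1(u),\ldots,c_n^*(u)$.

\begin{prop}\label{double}
Let $w\in S_n$ and $1\leq r\leq\ell(w)$. Then $\sum_{u\in\Omega_r}R(u)\leq 2(\ell(w)-r+1)f_{r-1}$.
\end{prop}
\begin{proof}
The pairs $(u,j)$ with $u\in\Omega_r$ and $c_j(u)>0$ correspond to the pairs $(z,j)$ with $z\in\Omega_{r-1}$ and $z^{\uparrow j}\leq w$. For such a pair $H_{z^{\uparrow j}}(j,z(j))=H_z(j,z(j))-1$, hence $\delta_z(j,z(j))\geq 1$. By Proposition \ref{identity} each $z$ occurs in at most $\ell(w)-r+1$ pairs. The same bound for $c^*$ follows by conjugating with $w_0$.
\end{proof}

\begin{cor}\label{explicit}
If a permutation $w$ satisfies $\ell(w)\geq k^2+k-1$, then $\tau(w)\geq k$.
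\end{cor}
\begin{proof}
An inversion $p<j$ of $u$ has $c_p(u)>0$ and $c_j^*(u)>0$, so $R(u)\geq 2\sqrt{\ell(u)}$. If $r\geq \ell(w)-k+1$, then $\sqrt r\geq k\geq \ell(w)-r+1$, and Proposition \ref{double} gives $f_{r-1}\geq f_r$.
\end{proof}

\section{Intervals with a short tail}\label{sec short}
In this section we answer question \eqref{question}. We find a large set of permutations of the same length whose functions $H_u$ are close to each other, and we place a copy of it just below the top of an interval. The second step is the easier one.

\begin{dfn}
Let $d\geq 1$ and $N:=n+2d$. For $u\in S_n$ define $u^-,u^+\in S_N$ in one line notation by
\begin{align*}
u^-&:=1,\ldots,d,\ \ d+u(1),\ldots,d+u(n),\ \ N-d+1,\ldots,N,\\
u^+&:=N-d+1,\ldots,N,\ \ d+u(1),\ldots,d+u(n),\ \ 1,\ldots,d.
\end{align*}
\end{dfn}

Notice that $\ell(u^-)=\ell(u)$ and $\ell(u^+)=\ell(u)+2dn+d^2$.

\begin{prop}\label{padding}
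Let $u,v\in S_n$. If $H_v-H_u\leq d$ everywhere, then $u^-\leq v^+$.
\end{prop}
\begin{proof}
For $0\leq i,y\leq n$ we have $H_{u^-}(d+i,d+y)=d+H_u(i,y)\geq H_v(i,y)=H_{v^+}(d+i,d+y)$. At any other point $(i,y)$, the permutation $u^-$ preserves $[i]$ or $[y]$. Then $H_{u^-}(i,y)=\min(i,y)\geq H_{v^+}(i,y)$.
\end{proof}

Fix $n$, let $q:=\exp(-1/n)$, and let $Z_p:=\prod_{i=1}^p[i]_q=\sum_{u\in S_p}q^{\ell(u)}$ for $p\geq 1$. The \emph{Mallows measure} on $S_n$ is $\mu(u):=q^{\ell(u)}/Z_n$. Under $\mu$ the entries of the code are independent, and
\begin{equation}\label{atom}
\mu(c_j=s)=\frac{q^s}{[n-j+1]_q}\leq\frac{3}{n-j+1}\qquad (0\leq s\leq n-j).
\end{equation}
Let $F_j(s):=\mu(c_j<s)$. Since $u(j)\leq y$ if and only if $c_j(u)<y-H_u(j-1,y)$, for fixed $y$ the function
$$M_u(i,y):=H_u(i,y)-\sum_{j=1}^iF_j\bigl(y-H_u(j-1,y)\bigr)$$
is a martingale in $i$. The next result shows that it controls $H_u$.

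\begin{prop}\label{stability}
If $|M_u-M_v|\leq D$ everywhere, then $|H_u-H_v|\leq 2D$ everywhere.
\end{prop}
\begin{proof}
Fix $y$ and let $h_i:=H_u(i,y)-H_v(i,y)$. Then $h_0=0$ and $|h_i-h_{i-1}|\leq 1$. Assume $h_i>0$ and let $i'<i$ be the last index with $h_{i'}=0$. For $j\in(i',i]$ we have $h_{j-1}\geq 0$, and so $F_j(y-H_u(j-1,y))\leq F_j(y-H_v(j-1,y))$. Hence
$$h_i=h_i-h_{i'}\leq (M_u-M_v)(i,y)-(M_u-M_v)(i',y)\leq 2D.$$
The case $h_i<0$ is symmetric.
\end{proof}

\begin{prop}\label{cluster}
For large $n$ there is a set $\mathcal C\subseteq S_n$ such that
\begin{enumerate}
\item[$\mathrm{1)}$] all the elements of $\mathcal C$ have the same length $r_0\geq n^2/96$;
\item[$\mathrm{2)}$] $|H_u-H_v|\leq 25\,n^{1/3}(\log n)^{3/2}$ everywhere, for all $u,v\in\mathcal C$;
\item[$\mathrm{3)}$] $\mu(\mathcal C)\geq\exp(-9\,n^{1/3}(\log n)^3)$.
\end{enumerate}
\end{prop}
\begin{proof}
Call \emph{dyadic} the intervals $(a2^h,(a+1)2^h]\subseteq[n]$, with $a,h\geq0$ integers. There are at most $2n$ of them, and their sizes add up to at most $2n\log n$. For a dyadic interval $Y=(y,y']$ let
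$$M_u(i,Y):=M_u(i,y')-M_u(i,y)=\sum_{j=1}^i(X_j-p_j),$$
where $X_j:=\chi(u(j)\in Y)$ and $p_j$ is the probability that $X_j=1$ given $u(1),\ldots,u(j-1)$. By \eqref{atom}, $p_j\leq 3|Y|/(n-j+1)$.

Let $V:=n^{2/3}$ and $s_Y(i):=\sum_{j\leq i}3|Y|/(n-j+1)$, so that $s_Y(n)\leq 4|Y|\log n$. We say that $(i,Y)$ is a \emph{checkpoint} if $\lfloor s_Y(i)/V\rfloor>\lfloor s_Y(i-1)/V\rfloor$. The number of checkpoints is
$$T\leq\sum_Y s_Y(n)/V\leq 8\,n^{1/3}(\log n)^2.$$
Let $i_Y$ be the largest $i'\leq i$ such that $(i',Y)$ is a checkpoint, or $0$ if there is none. Then $s_Y(i)-s_Y(i_Y)<V$.

For $|\lambda|\leq1$, the conditional expectation of $\exp(\lambda(X_j-p_j))$ is at most $\exp(\lambda^2p_j)$. Let $\theta:=4\sqrt{V\log n}$. By Markov's inequality with $\lambda=\pm2\sqrt{(\log n)/V}$,
$$\mu\bigl(|M_u(i,Y)-M_u(i_Y,Y)|>\theta\bigr)\leq 2\exp(-|\lambda|\theta+\lambda^2V)=2n^{-4}.$$
Moreover \eqref{atom} gives $\mu(c_j\geq n/24)\geq 2/3$ for $j\leq n/2$. By independence, with probability tending to $1$ at least $n/4$ entries of the code are $\geq n/24$. Hence the set of all $u$ with
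$$\ell(u)\geq n^2/96\qquad\mbox{and}\qquad |M_u(i,Y)-M_u(i_Y,Y)|\leq\theta\ \mbox{ for all } i,Y$$
has measure at least $1/2$.

Partition this set according to $\ell(u)$ and to the integers $\lfloor M_u(i,Y)\rfloor$ at all checkpoints. Since $|M_u(i,Y)|\leq n$, there are at most $n^2(2n+1)^T$ classes. A class $\mathcal C$ of largest measure satisfies 1) and 3). For $u,v\in\mathcal C$ we have $|M_u(i,Y)-M_v(i,Y)|\leq 2\theta+1$ for all $i,Y$. Every set $[y]$ is a disjoint union of at most $1+\log_2n$ dyadic intervals. So Proposition \ref{stability} gives $|H_u-H_v|\leq 2(2\theta+1)(1+\log_2n)$, which implies 2).
\end{proof}

We can now construct the intervals announced in the introduction.

\begin{thm}\label{short}
For every large $N$ there is $w\in S_N$ with $\ell(w)\geq N^2/100$ such that, for $k:=11\,N^{4/3}(\log N)^3$,
$$\sum_{r\leq \ell(w)-k}f^w_r\ \leq\ \exp(-N^{1/3})\,\max_rf^w_r.$$
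In particular $\tau(w)<k\leq 40\,\ell(w)^{2/3}(\log\ell(w))^3$.
\end{thm}
\begin{proof}
Let $d:=\lceil 25N^{1/3}(\log N)^{3/2}\rceil$ and $n:=N-2d$. Take $\mathcal C\subseteq S_n$ and $r_0$ as in Proposition \ref{cluster}, choose $v\in\mathcal C$ and let $w:=v^+$. Then $N^2/100\leq r_0\leq \ell(w)\leq r_0+2dN$. By Proposition \ref{padding}, $u^-\leq w$ for all $u\in\mathcal C$, hence
$$f^w_{r_0}\geq|\mathcal C|=\mu(\mathcal C)\,Z_n\,q^{-r_0}.$$
Let $K:=10\,N^{4/3}(\log N)^3$. The number of all elements of $S_N$ of length at most $r_0-K$ is at most $q^{K-r_0}Z_N\leq q^{K-r_0}N^{2d}Z_n$. Therefore
$$\frac{1}{f^w_{r_0}}\sum_{r\leq r_0-K}f^w_r\leq\frac{q^KN^{2d}}{\mu(\mathcal C)}\leq\exp\bigl(-N^{1/3}(\log N)^3+2d\log N\bigr)\leq\exp(-N^{1/3}).$$
Since $\ell(w)-k\leq r_0-K$, the first statement follows. It implies that no rank $r\leq\ell(w)-k$ has $f^w_r\geq f^w_{r_0}$, so $\tau(w)<k$. The last inequality holds because $N\leq10\sqrt{\ell(w)}$.
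\end{proof}

The group $S_N$ is a standard parabolic subgroup of the groups of types $B_N$ and $D_N$, and its elements have the same lower intervals there. So we obtain the following corollary.

\begin{cor}\label{no alpha}
For every $\alpha<1$, the inequalities \eqref{question} fail for some element of each Weyl group of type $A$, $B$ or $D$ of sufficiently large rank.
\end{cor}

\section{Almost decreasing measures}\label{sec measures}
The uniform measure on an order ideal does not lose mass when we go down in the order. In this section we study measures which have this property up to a small error, and we prove that they force large gaps.

Fix an interval $I=(i_0,i_1]\subseteq[n]$ with $m$ elements. A \emph{prefix} is a word $\varphi=\varphi(1)\ldots\varphi(i_1)$ of distinct elements of $[n]$. For $j\leq i_1$, the quantities $c_j(\varphi)$, $H_\varphi(j,\cdot)$ and $\delta_\varphi(j,\cdot)$ are those of any permutation beginning with $\varphi$. The \emph{pattern} of $\varphi$ is the permutation $x\in S_m$ whose entries are in the same relative order as $\varphi(i_0+1),\ldots,\varphi(i_1)$. For a measure $\nu$ and a function $F$ on prefixes, we write $\nu[F]:=\sum_\varphi\nu(\varphi)F(\varphi)$.

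\begin{dfn}
An \emph{elementary move} on a prefix either lowers one entry of its code by one, or exchanges two of its entries so that its number of inversions drops by exactly one. A measure $\nu$ on prefixes, of total mass at most $1$, is \emph{$\eta$-decreasing} if there is a function $\err\geq0$ with $\sum_\varphi\err(\varphi)\leq\eta$ such that
$$\nu(\varphi)\leq\nu(\varphi')+\err(\varphi')$$
whenever $\varphi'$ is obtained from $\varphi$ by an elementary move.
\end{dfn}

Lowering an entry of the code of the pattern by one, by rearranging the entries of $\varphi$ in $I$, is an elementary move of the second kind. For longer moves the error grows linearly.

\begin{prop}\label{moves}
Let $\nu$ be $\eta$-decreasing.
\begin{enumerate}
\item[$\mathrm{1)}$] Let $T$ lower by $s$ a fixed entry of the code of the prefix, or of the code of its pattern. Then $\nu(E)\leq\nu(TE)+s\eta$ for every set $E$ on which $T$ is defined.
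\item[$\mathrm{2)}$] Let $T$ exchange the entries in two fixed positions $p<p'$. Then
$$\sum_{\varphi:\ \varphi(p)>\varphi(p')}\bigl(\nu(\varphi)-\nu(T\varphi)\bigr)_+\leq 2(p'-p)\eta.$$
\end{enumerate}
\end{prop}
\begin{proof}
In 1), $T$ is a composition of $s$ injective maps, each of which performs an elementary move and so loses mass at most $\eta$.

For 2), let $p=p_0<p_1<\ldots<p_{s+1}=p'$ be the positions between $p$ and $p'$ whose entries lie weakly between $\varphi(p')$ and $\varphi(p)$. Perform the exchanges
$$(p_0,p_1),(p_1,p_2),\ldots,(p_s,p_{s+1}),\quad\mbox{and then}\quad(p_{s-1},p_s),\ldots,(p_0,p_1).$$
The first group carries the large entry $\varphi(p)$ to position $p'$, and the second carries the small entry $\varphi(p')$ to position $p$. Each exchange is an elementary move, and the final result is $T\varphi$. Hence $\nu(\varphi)-\nu(T\varphi)$ is at most the sum of $\err$ over the prefixes reached along the way.

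In each of these prefixes one of the two extreme entries is in position $p'$, and the other one is in a position $j$ with $p\leq j<p'$. If we know the prefix, the position $j$, and which extreme entry is in position $p'$, then we know $p_0,\ldots,p_{s+1}$ and we can undo the exchanges. So each prefix is reached at most $2(p'-p)$ times in all.
\end{proof}

For the rest of the section $\Lambda$ is large, $t\geq\exp(\Lambda/3)$, and
\begin{equation}\label{parameters}
m=\lfloor t/\Lambda^{21}\rfloor,\qquad\eta:=\Lambda^2/t,\qquad\rho:=\Lambda^{-6}.
\end{equation}
Thus $m\eta\leq\Lambda^{-19}$, and $m$ exceeds any fixed power of $\Lambda$. We fix $w\in S_n$ and an $\eta$-decreasing measure $\nu$ such that $\delta_\varphi\geq0$ on the support of $\nu$. Let
$$Y_I(\varphi):=|\{j\in I:t/2\leq c_j(\varphi)\leq\Lambda^2t\}|.$$
We first show that large entries of the code produce many inversions inside $I$.

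\begin{prop}\label{density}
If $\nu[Y_I]\geq m/10$, then $\nu[\ell(x)]\geq\rho m^2$.
\end{prop}
\begin{proof}
Let $s:=\lfloor t/\Lambda^3\rfloor\geq m$ and $\beta:=2\Lambda^5$. Cover the integers between $0$ and $\Lambda^2t$ by at most $\beta$ disjoint \emph{bins} of $s$ consecutive integers, and let $z:=m/(100\beta)$. Call $j\in I$ \emph{crowded} if it is counted by $Y_I$ and there are at least $z$ positions $p\in I$, $p<j$, with $c_p$ in the same bin as $c_j$. Each bin accounts for at most $z+1$ positions which are counted by $Y_I$ and are not crowded. Hence
$$\sum_{j\in I}\nu(j\mbox{ is crowded})\geq m/10-\beta(z+1)\geq m/12.$$

If $j$ is crowded, lower $c_j$ by $2s$, which is possible since $t/2\geq2s$. Afterwards each of the positions $p$ above satisfies $c_p>c_j+m$. This forces $\varphi(p)>\varphi(j)$, because $p<j$ and $\varphi(p)<\varphi(j)$ imply $c_p\leq c_j+(j-p-1)$. By Proposition \ref{moves}, the prefixes in which $j$ forms at least $z$ inversions with earlier positions of $I$ have measure at least $\nu(j\mbox{ is crowded})-2s\eta$. Since $2s\eta\leq2/\Lambda$,
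$$\nu[\ell(x)]\geq z\,(m/12-2m/\Lambda)\geq zm/20=m^2/(4000\Lambda^5)\geq\rho m^2.\qedhere$$
\end{proof}

Let $v_1<\ldots<v_m$ be the entries of $\varphi$ in $I$. For $0\leq i\leq m$ and $y\in[m]$ define
$$d(i,y):=\delta_\varphi(i_0+i,v_y)=H_x(i,y)+H_\varphi(i_0,v_y)-H_w(i_0+i,v_y).$$
The last two terms do not change when we rearrange the entries in $I$. Let
$$g:=\lfloor\rho m/8\rfloor,\qquad\varepsilon:=\lfloor m^{1/3}/\Lambda^{19}\rfloor,$$
and let $E_{i,y}$ be the set of prefixes such that
$$i-H_x(i,y)\geq g,\qquad y-H_x(i,y)\geq g,\qquad d(i,y)<\varepsilon.$$
The next proposition says that these small gaps are rare. It is the source of the exponent $2/3$.

\begin{prop}\label{small gaps}
For every $y\in[m]$ we have $\sum_{i=0}^m\nu(E_{i,y})\leq\rho m/4$.
\end{prop}
\begin{proof}
Call a position $p\in[m]$ of the pattern \emph{high} if $x(p)>y$, and \emph{low} otherwise. On $E_{i,y}$ there are at least $g$ high positions $\leq i$ and at least $g$ low positions $>i$. Let $b:=\lfloor m^{2/3}\rfloor\leq g/2$. Then $E_{i,y}$ is empty unless $b\leq i\leq m-b$. Fix such an $i$, write $E:=E_{i,y}$ and $d:=d(i,y)$, and consider the windows $U:=(i-b,i]$ and $U':=(i,i+b]$. Let $A$ be the number of high positions in $U$ and $B$ the number of low positions in $U'$. Let $\Delta_i:=(b-A)-B$, the number of low positions in $U$ minus the number in $U'$. We prove three inequalities.

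First we bound $\nu(E)$ in terms of $AB$. Let $p_0\leq i-b$, $p\in U$, $p'\in U'$ and $p_0'>i+b$. Exchanges on the same side of $i$ preserve $E$. Exchange $p_0,p$ when $p_0$ is high and $p$ is low, and then exchange $p',p_0'$ when $p'$ is high and $p'_0$ is low. By Proposition \ref{moves},
\begin{align*}
\nu(E,\ p_0\mbox{ high},\ p_0'\mbox{ low})&\leq\nu(E,\ p\mbox{ high},\ p_0'\mbox{ low})+2m\eta\\
&\leq\nu(E,\ p\mbox{ high},\ p'\mbox{ low})+4m\eta.
\end{align*}
On $E$ there are at least $(g/2)^2$ pairs with $p_0$ high and $p_0'$ low. Summing over $p_0,p_0'$ and averaging over $p,p'$, we get
\begin{equation}\label{one}
\nu(E)\leq\frac{4m^2}{g^2}\left(\frac{\nu[\chi_E\,AB]}{b^2}+4m\eta\right).
\end{equation}

Next, exchanging a high position of $U$ with a low position of $U'$ raises $d$ by one. We apply Proposition \ref{moves} to each of the $b^2$ pairs in $U\times U'$. For every integer $h$ this gives
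$$\nu[\chi(d\geq h)\,AB]\leq\nu[\chi(d>h)\,(b-A)(b-B)]+4b^3\eta.$$
Since $(b-A)(b-B)-AB=b\Delta_i$, it follows that $\nu[\chi(d=h)AB]\leq b\,\nu[(\Delta_i)_+]+4b^3\eta$. On the support of $\nu$ we have $d\geq0$, so summing over $0\leq h<\varepsilon$ gives
\begin{equation}\label{two}
\frac{\nu[\chi_E\,AB]}{b^2}\leq\varepsilon\left(\frac{\nu[(\Delta_i)_+]}{b}+4b\eta\right).
\end{equation}

Finally we bound the negative part of $\Delta_i$. Write $\Delta_i=\sum_{p\in U}\xi_p$, where $\xi_p:=\chi(p\mbox{ low})-\chi(p+b\mbox{ low})$, and let $\psi:=\min(1,(\Delta_i)_-/\sqrt b)$. The exchange $T$ of $p$ and $p+b$ is a bijection from $\{\xi_p=-1\}$ to $\{\xi_p=1\}$. It removes the inversion between these positions and raises $\Delta_i$ by $2$, so it lowers $\psi$ by at most $2/\sqrt b$. By Proposition \ref{moves},
$$-\nu[\psi\xi_p]=\sum_{\xi_p(\varphi)=-1}\bigl(\nu(\varphi)\psi(\varphi)-\nu(T\varphi)\psi(T\varphi)\bigr)\leq\frac2{\sqrt b}+2b\eta.$$
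We sum over $p\in U$ and use $-\psi\Delta_i\geq(\Delta_i)_--\sqrt b$, obtaining
\begin{equation}\label{three}
\nu[(\Delta_i)_-]\leq3\sqrt b+2b^2\eta.
\end{equation}

Now we sum over $b\leq i\leq m-b$. If $S(i)\in\{0,\ldots,b\}$ is the number of low positions in $(i-b,i]$, then $\Delta_i=S(i)-S(i+b)$. The sum telescopes, so $\sum_i\Delta_i\leq b^2$ for every prefix. By \eqref{three},
$$\sum_i\nu[(\Delta_i)_+]\leq b^2+3m\sqrt b+2b^2m\eta\leq6m^{4/3}.$$
By \eqref{two}, the sum of the terms $\nu[\chi_EAB]/b^2$ is at most $16\,\varepsilon m^{2/3}$. Since $g\geq\rho m/16$, inequality \eqref{one} yields
$$\sum_i\nu(E_{i,y})\leq\frac{1024}{\rho^2}\bigl(16\,\varepsilon m^{2/3}+4m^2\eta\bigr)\leq\frac{20480\,m}{\Lambda^7}\leq\frac{\rho m}4.\qedhere$$
\end{proof}

Proposition \ref{identity} involves the gaps at the entries of the permutation. The Lehmer code of the pattern lets us pass to these.

\begin{thm}\label{block}
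If $\nu[Y_I]\geq m/10$, then
$$\nu\Bigl[\,\sum_{j\in I}\delta_\varphi(j,\varphi(j))\Bigr]\geq\frac{m^{4/3}}{8\Lambda^{25}}.$$
\end{thm}
\begin{proof}
For $0\leq i<m$, call $(i,y)$ a \emph{cell} of $x$ if $y<x(i+1)$ and $y\notin\{x(1),\ldots,x(i)\}$. There are $\ell(x)$ cells. The non-negative integer $i-H_x(i,y)$ takes distinct values on the cells with a given $y$, and $y-H_x(i,y)$ takes distinct values on the cells with a given $i$. So at most $2gm\leq\rho m^2/4$ cells have one of these two numbers smaller than $g$. Let $Q$ be the number of cells with $d(i,y)\geq\varepsilon$. By Propositions \ref{density} and \ref{small gaps},
$$\nu[Q]\geq\rho m^2-\rho m^2/4-\rho m^2/4=\rho m^2/2.$$

Lower $c_{i+1}(x)$ by $s$. This does not change $d(i,\cdot)$, and as $s$ runs from $1$ to $c_{i+1}(x)$ the new value of $x(i+1)$ runs over the $y$ such that $(i,y)$ is a cell. Let $G_i$ be the set of prefixes with $d(i,x(i+1))\geq\varepsilon$. For fixed $i$ and $s\in[m]$, Proposition \ref{moves} shows that the prefixes sent into $G_i$ by this move have measure at most $\nu(G_i)+m\eta$. Summing over $i$ and $s$,
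$$\rho m^2/2\leq\nu[Q]\leq m\sum_i\nu(G_i)+m^3\eta,$$
and hence $\sum_i\nu(G_i)\geq\rho m/4$.

Let $j=i_0+i+1$. In passing from $(j-1,\varphi(j))$ to $(j,\varphi(j))$, the function $H_\varphi$ increases by one and $H_w$ by at most one. So $\delta_\varphi(j,\varphi(j))\geq d(i,x(i+1))$. The quantity in the statement is therefore at least $\varepsilon\rho m/4\geq m^{4/3}/(8\Lambda^{25})$.
\end{proof}

\section{The tail of an arbitrary lower interval}\label{sec long}
In this section we prove the main result. Throughout, $w\in S_n$, the number $\ell:=\ell(w)$ is large and $\Lambda:=\log\ell$. If a position belongs to no inversion of $w$, then it is a fixed point which belongs to no inversion of any $u\leq w$. Deleting it does not change the rank numbers, so we may assume $n\leq2\ell$.

We begin by showing that a failure of strict decrease produces almost decreasing measures. Let $\ell^{1/3}\leq t\leq\ell^{1/2}$ and $1\leq r\leq\ell$. For an interval $I=(i_0,i_1]\subseteq[n]$, let $\mathcal G_I$ be the set of permutations $u$ with $c_j(u)\geq t/20$ for some $j>i_1$. Let $n_s(\varphi)$ be the number of elements of $\Omega_s\cap\mathcal G_I$ with prefix $\varphi$, and define
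$$\nu_I(\varphi):=n_r(\varphi)/f_r.$$

\begin{prop}\label{transport}
Assume that $f_{r-1}\leq f_r$ and that $\max_jc_j(u)\geq t/20$ for all $u\in\Omega_r$. Then $\nu_I$ is $(\Lambda^2/t)$-decreasing.
\end{prop}
\begin{proof}
Let $\varphi'$ be obtained from $\varphi$ by an elementary move. Given $u$ with prefix $\varphi$, the permutation with prefix $\varphi'$ and the same entries $c_j$ for $j>i_1$ is covered by $u$. Hence $n_r(\varphi)\leq n_{r-1}(\varphi')$. So we may take $\err:=(n_{r-1}-n_r)_+/f_r$, and it remains to bound the sum of this function.

For $u\in S_n$ define
$$\omega_j(u):=\ell^{\,3\chi(j>i_1)+6\min(1,\,20c_j(u)/t)},\qquad\pi_j(u):=\frac{\omega_j(u)}{\omega_1(u)+\ldots+\omega_n(u)}.$$
Each $u\in\Omega_r$ sends the amount $\pi_j(u)$ to $u^{\downarrow j}$, for every $j$ with $c_j(u)>0$. All of this arrives in $\Omega_{r-1}$, because the codes form a multicomplex. Let $\infl(z)$ be the amount received by $z\in\Omega_{r-1}$. Since $n\leq2\ell$, we have the following three facts.
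\begin{enumerate}
\item Each $u\in\Omega_r$ sends at least $1-2\ell^{-2}$ in all. Indeed some weight is at least $\ell^6$, while the positions with $c_j(u)=0$ have weight at most $\ell^3$.
\item Each $u\in\Omega_r\cap\mathcal G_I$ sends at most $2\ell^{-2}$ through the positions $j\leq i_1$. Indeed some weight equals $\ell^9$, while these positions have weight at most $\ell^6$.
\item We have $\infl(z)\leq\kappa:=\ell^{120/t}$. Indeed raising $c_j$ by one multiplies $\omega_j$ by a factor between $1$ and $\kappa$ and fixes the other weights, so $\pi_j(z^{\uparrow j})\leq\kappa\pi_j(z)$.
\end{enumerate}
The differences $\kappa-\infl(z)$ are non-negative by the third fact. By the first fact and $f_{r-1}\leq f_r$,
\begin{equation}\label{slack}
\sum_{z\in\Omega_{r-1}}(\kappa-\infl(z))\leq(\kappa-1+2\ell^{-2})f_r.
\end{equation}

Fix $\varphi$ and let $z$ run over the elements of $\Omega_{r-1}\cap\mathcal G_I$ with prefix $\varphi$. All that they receive comes from $\Omega_r\cap\mathcal G_I$. What they receive through positions $j>i_1$ comes from elements with the same prefix $\varphi$, so it amounts to at most $n_r(\varphi)$. Let $\gamma(\varphi)$ be the rest. Since $\kappa\geq1$,
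$$n_{r-1}(\varphi)\leq\sum_z\kappa\leq\sum_z(\kappa-\infl(z))+n_r(\varphi)+\gamma(\varphi).$$
By the second fact, $\sum_\varphi\gamma(\varphi)\leq2\ell^{-2}f_r$. Together with \eqref{slack}, this gives
$$\sum_\varphi\err(\varphi)\leq\kappa-1+4\ell^{-2}\leq240\Lambda/t+4\ell^{-2}\leq\Lambda^2/t.\qedhere$$
\end{proof}

\begin{thm}\label{long}
There is a constant $\ell_0$ such that every permutation $w$ of length $\ell\geq\ell_0$ satisfies
$$f^w_{r-1}>f^w_r\qquad\mbox{for all integers $r$ with}\qquad\ell-\frac{\ell^{2/3}}{(\log\ell)^{34}}\leq r\leq\ell.$$
\end{thm}
\begin{proof}
Let $k:=\ell-r\leq\ell^{2/3}/\Lambda^{34}$ and assume by contradiction that $f_{r-1}\leq f_r$.

We first choose the scale $t$. Let $a_j:=j-H_w(j,j)$. This is the number of entries $>j$ in positions $\leq j$, and also the number of entries $\leq j$ in positions $>j$. Hence $a_j^2\leq\ell$, $a_j\leq n-j$ and $|a_{j+1}-a_j|\leq1$. By \eqref{DG}, $\sum_ja_j\geq\ell/2$. There are at most $\Lambda$ powers of $2$ between $1$ and $\ell^{1/2}$, so one of them, say $t$, satisfies
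\begin{equation}\label{scale}
|\{j:a_j\geq t\}|\geq\frac{\ell}{4\Lambda t}.
\end{equation}
The function $y\mapsto\max(j,y)-H_w(j,y)$ attains its minimum at $y=j$. By \eqref{codes} it follows that
\begin{equation}\label{rich}
\max(c_j(u),c_j^*(u))\geq a_j-\delta_u(j,u(j))\qquad\mbox{for all }u\mbox{ and }j.
\end{equation}
Recall from Proposition \ref{identity} that $\sum_j\delta_u(j,u(j))\leq k$ for $u\in\Omega_r$. If $t\leq\ell^{1/3}$, then \eqref{scale} and \eqref{rich} give $R(u)\geq\ell^{2/3}/(4\Lambda)-k>2(k+1)$ for all $u\in\Omega_r$. This contradicts Proposition \ref{double}. So $\ell^{1/3}<t\leq\ell^{1/2}$, and we define $m$ and $\eta$ by \eqref{parameters}.

Next we locate many large entries of the code. Let $h$ be a multiple of $m$ with $t/10\leq h\leq t/8$. Cut $[n]$ into consecutive \emph{segments} of $h$ positions, the last one possibly shorter. Let $P$ be the union of the segments containing some $j$ with $a_j\geq t$. These segments have exactly $h$ positions, $a_j\geq7t/8$ on $P$, and $|P|\geq\ell/(4\Lambda t)$. Call $j\in P$ \emph{rich} for $u$ if $\max(c_j(u),c^*_j(u))\geq t/2$. By \eqref{rich}, for each $u\in\Omega_r$ at most $8k/(3t)\leq|P|/2$ positions of $P$ are not rich.

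From now on we use only this property of $P$, the bound on $|P|$, and the fact that $P$ is a disjoint union of segments of $h$ positions. These are preserved if we conjugate by $w_0$ and reverse $P$, which interchanges $c$ and $c^*$. So we may assume that
\begin{equation}\label{average}
\frac1{f_r}\sum_{u\in\Omega_r}|\{j\in P:c_j(u)\geq t/2\}|\geq\frac{|P|}4.
\end{equation}

We claim that $\max_jc_j(u)\geq t/20$ for all $u\in\Omega_r$. Some segment contains at least $h/2\geq t/20$ rich positions. If one of them has $c_j(u)\geq t/2$ we are done. Otherwise each of them has $c_j^*(u)\geq t/2>h$, so its entry is smaller than the largest entry to the left of the segment. The position $p$ of this largest entry has $c_p(u)\geq t/20$, and the claim is proved.

Cut $P$ into $|P|/m$ intervals $I$ of $m$ positions, which we call \emph{blocks}. By Proposition \ref{transport} each $\nu_I$ is $\eta$-decreasing, and $\delta_\varphi\geq0$ on its support. For $u\in\Omega_r$, at most $\ell/(\Lambda^2t)\leq4|P|/\Lambda$ positions have $c_j(u)>\Lambda^2t$. Moreover $u\in\mathcal G_I$ for every block $I$ containing a position with $c_j(u)\geq t/2$, except possibly the last such block. Since $m\leq10|P|/\Lambda^{21}$, we deduce from \eqref{average} that
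$$\sum_I\nu_I[Y_I]\geq\frac{|P|}4-\frac{4|P|}\Lambda-m\geq\frac{|P|}5.$$
As $Y_I\leq m$, at least $|P|/(10m)$ blocks satisfy $\nu_I[Y_I]\geq m/10$. We apply Theorem \ref{block} to these blocks. Using $m^{1/3}\geq t^{1/3}/(2\Lambda^7)$ and $t\leq\ell^{1/2}$, we obtain
$$k\geq\frac1{f_r}\sum_{u\in\Omega_r}\sum_{j\in P}\delta_u(j,u(j))\geq\frac{|P|}{10m}\cdot\frac{m^{4/3}}{8\Lambda^{25}}\geq\frac{\ell}{640\,\Lambda^{33}\,t^{2/3}}\geq\frac{\ell^{2/3}}{640\,\Lambda^{33}}.$$
For large $\ell$ this contradicts the choice of $k$.
\end{proof}

Theorems \ref{short} and \ref{long} together give the optimal form, for permutations, of the theorem of Bj\"orner and Ekedahl.

\begin{cor}\label{threshold}
Let $N_k$ be the least number such that $\tau(w)\geq k$ for every permutation $w$ with $\ell(w)\geq N_k$. There is a constant $c>0$ such that, for large $k$,
$$c\,k^{3/2}(\log k)^{-9/2}\leq N_k\leq k^{3/2}(\log k)^{52}.$$
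\end{cor}
\begin{proof}
If $\ell\geq k^{3/2}(\log k)^{52}$ and $k$ is large, then $\ell^{2/3}/(\log\ell)^{34}\geq k$. So the upper bound follows from Theorem \ref{long}. For the lower bound, let $N$ be the largest integer with $11N^{4/3}(\log N)^3\leq k$. The permutation of Theorem \ref{short} has $\tau(w)<k$ and $\ell(w)\geq N^2/100\geq c\,k^{3/2}(\log k)^{-9/2}$.
\end{proof}

\begin{oss}
We have not optimized the powers of the logarithm. Theorem \ref{long} is proved only for the symmetric groups. Whether the exponent $2/3$ is also sharp in types $B$ and $D$, where Lehmer codes exist by \cite{BS}, is left open.
\end{oss}

\end{document}
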